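\documentclass{amsart}
\usepackage{amssymb}
\title{Digit tails and $A$-expansions of Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-classification: 11F52.\\ \indent Keywords: Drinfeld modular forms,
$A$-expansions, Goss polynomials, digit expansions}
\newcommand{\res}[1]{{\langle #1\rangle}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathbb{C}_\infty}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\per}{{\widetilde{\pi}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\begin{document}
\begin{abstract}
We determine, in every weight and level, the Drinfeld modular forms for
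$A=\FF_q[\theta]$ which have an $A$-expansion. The exponents possible in weight $k$
are read off from the base $p$ digits of $k-1$. In level one it follows that the
exponent is unique, as Petrov expected, and that the only examples are the
Eisenstein series and Petrov's cusp forms. We also settle Petrov's conjecture on
products of $A$-expansions. It is false for every $q$, and we give a necessary and
sufficient condition for its conclusion to hold.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview and motivation}
The Hecke operators on Drinfeld modular forms are indexed by monic polynomials,
while the coefficients of a form at infinity are indexed by integers. A few forms
have a second expansion, called an {\em $A$-expansion}, which is indexed by monic
polynomials and on which the Hecke action can be seen directly. The Eisenstein series
of Goss \cite{GossEis} are of this kind. L\'opez \cite{Lopez1} found two cuspidal
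examples, and Petrov \cite{Petrov} found infinitely many.

Three questions arise from Petrov's work. Is the exponent of an $A$-expansion
determined by the form? Is the known list of examples complete? When is the product
of two $A$-expansions obtained by multiplying them term by term? Our first main result
(Theorem~\ref{Theorem:Main1}) answers the first two questions, in arbitrary level.
Our second (Theorem~\ref{Theorem:Main2}) answers the third, in the form in which
Petrov posed it. Both answers are expressed through base $p$ digits, and the second
differs from the one conjectured.

\subsection{Formulation of the main results}
We keep the following notation to the end of the paper.

\subsubsection{Goss polynomials}
Let $q$ be a power of a prime $p$. Let $A=\FF_q[\theta]$, and let $A_+$ be the set of
its monic elements. Let $\CC$ be the completed algebraic closure of
$K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$. Put $\Omega=\CC\setminus K_\infty$,
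and let $|z|_i$ be the distance from $z$ to $K_\infty$. With $\per$ a fundamental
period of the Carlitz module, put
$$u=u(z)=\per^{-1}\sum_{b\in A}(z+b)^{-1}.$$
For $n\geq 1$ the {\em Goss polynomial} $G_n$ is defined by
$$G_n(u(z))=\per^{-n}\sum_{b\in A}(z+b)^{-n}.$$
It is monic of degree $n$ and has no constant term. For $a\in A_+$ the function
$u_a=u(az)$ is a power series in $u$ with leading term $u^{|a|}$. Binomial
coefficients are always read modulo $p$, and $0^0=1$.

\subsubsection{Modular forms}
Let $k\geq 1$ and $\mm\in A_+$. For $\gamma=\mat{*}{*}{\kappa}{\delta}\in\SL_2(A)$ put
$$(f|\gamma)(z)=(\kappa z+\delta)^{-k}f(\gamma z).$$
Let $\Gamma_1(\mm)$ be the group of $\gamma\in\SL_2(A)$ congruent to $\mat{1}{*}{0}{1}$
modulo $\mm$. Let $M_k(\mm)$ be the space of rigid holomorphic functions $f$ on
$\Omega$ such that $f|\gamma=f$ for all $\gamma\in\Gamma_1(\mm)$, and such that
$f|\gamma$ is bounded as $|z|_i\to\infty$ for all $\gamma\in\SL_2(A)$. We identify such
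an $f$ with its expansion in $\CC[[u]]$. The space $M_k(1)$ contains the forms for
$\GL_2(A)$ of weight $k$ and of every type.

\subsubsection{$A$-expansions}
A {\em mixed $A$-expansion} of $f\in\CC[[u]]$ is an identity of formal power series
\begin{equation}\label{equation:Mixed}
f=c+\sum_{n=1}^N\sum_{a\in A_+}c(a,n)\,G_n(u_a)\qquad(c,\;c(a,n)\in\CC).
\end{equation}
No growth condition is imposed on the coefficients. When only one value of $n$ occurs,
this is an {\em $A$-expansion of exponent $n$} in the sense of \cite{Petrov}.

Given integers $l$ and $n\geq 1$, let $\Psi_{l,n}(\mm)$ be the space of functions
$\psi:A\to\CC$ which are periodic modulo $\mm$ and satisfy
$\psi(\zeta a)=\zeta^{n-l}\psi(a)$ for $\zeta\in\FF_q^\times$. For such $\psi$ put
$$
F_{l,n}(\psi)=\sum_{a\in A_+}\psi(a)\,a^l\,G_n(u_a)+
\begin{cases}
\psi(0)\,\per^{-n}\sum_{b\in A_+}b^{-n}&\text{if $l=0$,}\\
0&\text{if $l\neq 0$.}
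\end{cases}
$$
If $l\equiv n\bmod{q-1}$ we may take $\psi=1$, and then we write simply $F_{l,n}$.

\subsubsection{Tail exponents}
We call $n$ a {\em tail exponent} of $k$ if $n-1$ is the remainder of $k-1$ on division
by $p^e$ for some $e\geq 0$. Equivalently, either $n=k$, or $n<k$ and
$n\leq p^{\ord_p(k-n)}$. By the theorem of Lucas, this is also equivalent to
\begin{equation}\label{equation:Tail}
n\leq k\quad\text{and}\quad\binom{k-n}{i}=0\;\text{ for }0<i<n.
\end{equation}

\subsubsection{Multiplicative pairs}
We call a pair $(n,n')$ of positive integers {\em multiplicative} if there are positive
integers $l\equiv n$ and $l'\equiv n'\bmod{q-1}$ such that
\begin{equation}\label{equation:Product}
F_{q^il,\,n}\cdot F_{q^{i'}l',\,n'}=F_{q^il+q^{i'}l',\;n+n'}
\qquad\text{for all }i,i'\geq 0.
\end{equation}
Let $\res{n}$ be the representative of $n$ modulo $q-1$ in $\{1,\dots,q-1\}$, and put
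$$\omega(n)=\min\left\{j\geq 1\;\left|\;\binom{n-1+j}{j}\neq 0\;\text{ and }\;
\binom{\res{n}}{\res{n+j}}\neq 0\right.\right\}.$$
The set contains $(q-1)q^e$ for large $e$, so the minimum exists. Let $s(j)$ be the sum
of the base $p$ digits of $j$.

We can now state our two results.

\begin{Theorem}\label{Theorem:Main1}
A power series has at most one mixed $A$-expansion. The elements of $M_k(\mm)$ which
have one are exactly the sums
$$\sum_n F_{k-n,n}(\psi_n),$$
where $n$ runs over the tail exponents of $k$, where $\psi_n\in\Psi_{k-n,n}(\mm)$, and
where $\psi_n(0)=0$ if $k=2n$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Main2}
For positive integers $n$ and $n'$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(n,n')$ is multiplicative.
\item[(ii)] The identities \eqref{equation:Product} hold with $l=\res{n}$ and
$l'=\res{n'}$.
\item[(iii)] One has $G_nG_{n'}=G_{n+n'}$, $\;n'\leq\omega(n)$ and $n\leq\omega(n')$.
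\end{enumerate}
If $q=p$, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] Define $e$ by $p^e<n+n'\leq p^{e+1}$, and write $n=cp^e-j$ and
$n'=c'p^e-j'$ with $0\leq j,j'<p^e$. Then $s(j)<c$ and $s(j')<c'$.
\end{enumerate}
\end{Theorem}
\noindent
In \S\ref{section:Application} we draw the consequences for Petrov's questions, using
only the two statements above. In \S\ref{section:Reduction} we deduce the main results
from three auxiliary theorems, which concern Hecke operators, lattice sums, and
rational functions attached to the plane $\FF_q^2$. These are proved in
\S\ref{section:Hecke}, \S\ref{section:Lattice} and \S\ref{section:Plane}.

\subsection{Informal discussion}
\subsubsection{Reading off the exponents}
To list the tail exponents of $k$, write $k-1$ in base $p$, erase its digits one at a
time from the left, and add $1$ to each number obtained. For $q=3$ and $k=26$ one gets:
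$$\begin{array}{r|cccc}
n-1&221_3&21_3&1_3&\text{empty}\\ \hline
n&26&8&2&1
\end{array}$$
So the forms in $M_{26}(1)$ with a mixed $A$-expansion have the basis $F_{0,26}$,
$F_{18,8}$, $F_{24,2}$, $F_{25,1}$.

\subsubsection{Computing $\omega$}
The first condition in the definition of $\omega(n)$ says that $j$ can be added to
$n-1$ without carrying. The second says that no digit of $\res{n+j}$ exceeds the
corresponding digit of $\res{n}$. We try this on two examples from
\cite[\S3.4]{Petrov}, both of which satisfy $G_nG_{n'}=G_{n+n'}$.

Let $q=4$ and $(n,n')=(7,4)$. Here $\res{7}=\res{4}=1$, so the second condition reads
$3\mid j$. The numbers which add to $110_2$ without carrying are $1,8,9,\dots$, and
those which add to $11_2$ are $4,8,12,\dots$. Thus $\omega(7)=9$ and $\omega(4)=12$,
and the pair is multiplicative.

Let $q=3$ and $(n,n')=(7,8)$. The number $2$ adds to $20_3$ without carrying, and
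$\res{9}=\res{7}$. Thus $\omega(7)\leq 2$, and the pair is not multiplicative.

\subsubsection{Further remarks}
$\;$

(i) Theorem~\ref{Theorem:Main2} concerns identities which persist when $l$ and $l'$
are multiplied independently by powers of $q$. There are also isolated identities, such
as Petrov's $F_{9,7}F_{18,8}=F_{27,15}$ for $q=3$. We do not classify those.

(ii) The transformation law \eqref{equation:Law} below has the shape of the law for a
quasi-modular form. For $l>n$ the quasi-modularity of $F_{l,n}$ is known from the work
of Petrov \cite{PetrovHyper} and Pellarin \cite[\S7]{Pellarin}. Examples of
$A$-expansions twisted by Dirichlet characters occur in work of Perkins \cite{Perkins}.

(iii) Identities of type \eqref{equation:Product} with $n+n'\leq q$ were obtained by
El-Guindy and Petrov \cite{ElGuindyPetrov} and by Pellarin \cite{Pellarin}. The polar
parts computed in \S\ref{section:Plane} are twisted versions of the partial fractions
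in Chen's product formula for zeta values \cite{Chen}.

\section{Application to Petrov's questions}\label{section:Application}

\subsection{Background}
We recall what is known for the group $\GL_2(A)$ and what was left open.

\subsubsection{The known examples}
If $(q-1)\mid k$, then $F_{0,k}$ is the Eisenstein series of weight $k$, up to a
scalar. Petrov \cite[Thm.\ 1.3]{Petrov} proved that $F_{k-n,n}$ is a cusp form of
weight $k$ whenever
\begin{equation}\label{equation:Petrov}
k-2n\text{ is a positive multiple of }q-1\quad\text{and}\quad n\leq p^{\ord_p(k-n)}.
\end{equation}
The two examples of L\'opez are $h=F_{q,1}$ and $\Delta=F_{q(q-1),q-1}$.

\subsubsection{Uniqueness and completeness}
For a fixed exponent the coefficients of an $A$-expansion are unique; see
\cite{Lopez2} and \cite[\S2]{Petrov}. Petrov showed that a cuspidal {\em eigenform} of
weight $k$ with an $A$-expansion of exponent $n$ is a multiple of $F_{k-n,n}$, and
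that it determines $n$. In \cite{PetrovHyper} he identified the forms
\eqref{equation:Petrov} as those hyperderivatives of his forms of exponent $1$ which are
modular. The uniqueness of the exponent for an arbitrary form is raised as an open
question in \cite[\S1]{Petrov} and again in \cite[\S2]{GossVadic}. It is noted in
\cite[\S2.3]{deVries} that Petrov's theorem accounts for all known cuspidal examples.

\subsubsection{The product conjecture}
On the basis of computer experiments, Petrov \cite[\S3.4]{Petrov} proposed the
following. If $G_nG_{n'}=G_{n+n'}$, then there are weights $k$ and $k'$ such that
$(k,n)$, $(k',n')$ and $(k+k',n+n')$ satisfy \eqref{equation:Petrov}, and such that
\eqref{equation:Product} holds with $l=k-n$ and $l'=k'-n'$. The conditions
\eqref{equation:Petrov} can always be arranged by multiplying $l$ and $l'$ by a large
power of $q$. So the conclusion of the conjecture says precisely that $(n,n')$ is
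multiplicative.

\begin{Corollary}\label{Corollary:LevelOne}
Let $f\neq 0$ be a modular form for $\GL_2(A)$, of weight $k\geq 1$ and of any type,
with an $A$-expansion of exponent $n$. Then $n$ is determined by $f$, and $f$ is a
Hecke eigenform and a scalar multiple of $F_{k-n,n}$. Moreover, either $n=k$ is
divisible by $q-1$, or \eqref{equation:Petrov} holds.
\end{Corollary}
\proof
Apply Theorem~\ref{Theorem:Main1} with $\mm=1$. Since $f$ is not constant, uniqueness
of the mixed expansion shows that $n$ is determined and that $f=F_{k-n,n}(\psi)$ with
$\psi$ a nonzero constant. Hence $k\equiv 2n\bmod{q-1}$ and $k\neq 2n$. If $n<k$, then
$n\leq p^{\ord_p(k-n)}\leq k-n$, which gives \eqref{equation:Petrov}. The Eisenstein
series and Petrov's forms are eigenforms \cite{Petrov}.
\qed

\begin{Corollary}\label{Corollary:False}
For every $q$ the product conjecture fails for $(n,n')=(q^2-1,\,q^2-q+1)$.
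\end{Corollary}
\proof
Put $\varepsilon=1/(\theta^q-\theta)$. By \cite[(3.4)]{Gekeler} one has $G_1=X$ and
$G_{pm}=G_m^p$, and also $G_m=X(G_{m-1}+\varepsilon G_{m-q})$ for $1<m\leq q^2$, where
$G_m=0$ for $m\leq 0$. Therefore
$$G_m=\sum_{0\leq j\leq (m-1)/q}\binom{m-1-j(q-1)}{j}\varepsilon^jX^{m-j(q-1)}
\qquad(1\leq m\leq q^2).$$
If $m=q^2-i$ with $0<i<q$, then $j$ runs from $0$ to $q-1$ and the binomial coefficient
equals $\binom{j-i-1}{j}=(-1)^j\binom{i}{j}$. We obtain
$$G_{q^2-i}=X^{q^2-i}(1-\varepsilon X^{1-q})^i,\qquad
G_{2q-1}=X^{2q-1}(1-\varepsilon X^{1-q}).$$
Hence $G_nG_{n'}=G_{2q-1}^q=G_{n+n'}$. But $\res{n}=q-1$, so $\omega(n)=1<n'$. By
Theorem~\ref{Theorem:Main2} the pair is not multiplicative.
\qed

\section{Reduction of the proofs}\label{section:Reduction}

\subsection{Apparatus}
\subsubsection{Standard facts}\label{subsubsection:Standard}
We use the following from the general theory \cite{GossEis}, \cite{Gekeler}. The space
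$\Omega$ is connected, so a holomorphic function vanishing for all large $|z|_i$ is
zero. The space $M_k(\mm)$ has finite dimension, and it contains no nonzero constant.
The function $1/u(z)$ is additive. If $|z|_i>1$, then $|u(z)|\leq q^{-|z|_i}$
\cite[(5.5)]{Gekeler}. On a small disc about $u=0$, independent of $a$, the series
$u_a$ converges and $|u_a|=|u|^{|a|}$.

\subsubsection{Lattice sums}
For a row vector $v=(a,b)\in A^2$ put
$$v_z=az+b,\qquad \deg v=\max(\deg a,\deg b).$$
Let $W_D=\{v\in A^2\mid \deg v<D\}$. Given $l\geq 0$, $n\geq 1$ and a function
$\varphi:A^2\to\CC$ periodic modulo $\mm$, put
$$S_{l,n}(\varphi)(z)=\lim_{D\to\infty}\;\sum_{0\neq v=(a,b)\in W_D}
\frac{\varphi(v)\,a^l}{v_z^n}\qquad(z\in\Omega).$$
The terms need not tend to zero, so the existence of the limit has to be proved. For
$\gamma\in\SL_2(A)$ put $\varphi^\gamma(v)=\varphi(v\gamma^{-1})$. We regard a function
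$\psi$ on $A$ as the function $(a,b)\mapsto\psi(a)$ on $A^2$. If $\psi$ is periodic
modulo $\mm$, then $\psi^\gamma=\psi$ for $\gamma\in\Gamma_1(\mm)$.

\subsubsection{Plane sums}
A function $\chi$ on an $\FF_q$-vector space has {\em degree $n$} if
$\chi(\zeta v)=\zeta^n\chi(v)$ for $\zeta\in\FF_q^\times$. Fix $n$ and $n'$, and put
$r=\res{n}$ and $r'=\res{n'}$. Let $\alpha,\beta$ be the coordinates on $\FF_q^2$. For
$\CC$-valued functions $\chi,\chi'$ on $\FF_q^2$ of degrees $n,n'$, put
$$B(\chi,\chi')=\sum\frac{\chi(\alpha,\beta)\,\chi'(\alpha',\beta')}
{(\alpha x+\beta y)^n(\alpha'x+\beta'y)^{n'}}\in\CC(x,y),$$
the sum being over ordered pairs of distinct points $(\alpha:\beta)$,
$(\alpha':\beta')$ of $\mathbb{P}^1(\FF_q)$. Composing both $\chi$ and $\chi'$ with an
element of $\GL_2(\FF_q)$ changes $B$ by the corresponding linear substitution in $x,y$.

Let $W\subset A^2$ be a finite $\FF_q$-subspace and let $z\in\Omega$. For $\chi$ of
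degree $n$ on $W$ put
$$\Sigma_n(\chi)=\sum_{\text{lines }\FF_qv\subset W}\frac{\chi(v)}{v_z^n}
=-\sum_{0\neq v\in W}\frac{\chi(v)}{v_z^n}.$$
Two distinct lines span exactly one plane. Hence, with a basis $v,w$ chosen in each
plane $\Pi\subset W$,
\begin{equation}\label{equation:Planes}
\Sigma_n(\chi)\,\Sigma_{n'}(\chi')-\Sigma_{n+n'}(\chi\chi')
=\sum_\Pi B(\chi|_\Pi,\chi'|_\Pi)(v_z,w_z).
\end{equation}

Let $L_r$ be the $\CC$-span of the functions $\alpha^i\beta^{r-i}$ with
$\binom{r}{i}\neq 0$. It contains $(c_1\alpha+c_2\beta)^r$ for all $c_1,c_2\in\CC$.
Since $r<q$, a Vandermonde argument shows that it is spanned by the functions
$(\alpha+c\beta)^r$ with $c\in\FF_q$. In particular $L_r$ is stable under
$\GL_2(\FF_q)$.

\begin{Theorem}\label{Theorem:Hecke}
(i) The coefficients in \eqref{equation:Mixed} are determined by $f$.
(ii) If $f\in M_k(\mm)$ has an expansion \eqref{equation:Mixed}, then
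$f=f_1+\dots+f_N$, where each $f_n$ belongs to $M_k(\mm)$ and differs by a constant from
$F_{k-n,n}(\psi_n)$ for some $\psi_n\in\Psi_{k-n,n}(\mm)$.
\end{Theorem}
\noindent The proof is in \S\ref{section:Hecke}.

\begin{Theorem}\label{Theorem:Lattice}
(i) The limit $S_{l,n}(\varphi)$ exists, is holomorphic on $\Omega$, and is bounded as
$|z|_i\to\infty$. For $\psi\in\Psi_{l,n}(\mm)$ the function $-\per^{-n}S_{l,n}(\psi)$
has $u$-expansion $F_{l,n}(\psi)$.

(ii) Let $\gamma=\mat{*}{*}{\kappa}{\delta}\in\SL_2(A)$ and
$X=-\kappa/(\kappa z+\delta)$. Let $\epsilon=1$ if $l=n$, and $\epsilon=0$ otherwise.
Then, in weight $l+n$,
\begin{equation}\label{equation:Law}
S_{l,n}(\varphi)|\gamma=\sum_{i=0}^{\min(l,n-1)}\binom{l}{i}
S_{l-i,n-i}(\varphi^\gamma)X^i-\epsilon\,\varphi(0)X^n.
\end{equation}

(iii) If $n>k$ and $0\neq\psi\in\Psi_{k-n,n}(\mm)$, then no element of $M_k(\mm)$
differs from $F_{k-n,n}(\psi)$ by a constant.
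\end{Theorem}
\noindent The proof is in \S\ref{section:Lattice}.

\begin{Theorem}\label{Theorem:Plane}
The following are equivalent:
\begin{enumerate}
\item[(a)] $B(\alpha^r,\alpha^{r'})=B(\alpha^r,\beta^{r'})=0$;
\item[(b)] $B$ vanishes on $L_r\times L_{r'}$;
\item[(c)] condition (iii) of Theorem~\ref{Theorem:Main2}.
\end{enumerate}
If $q=p$, they are equivalent to condition (iv) of that theorem.
\end{Theorem}
\noindent The proof is in \S\ref{section:Plane}.

\begin{Proposition}\label{Proposition:Reduction}
Theorems~\ref{Theorem:Hecke}, \ref{Theorem:Lattice} and \ref{Theorem:Plane} together
imply Theorems~\ref{Theorem:Main1} and \ref{Theorem:Main2}.
\end{Proposition}

\subsection{Proof of the proposition}
\subsubsection{Deduction of Theorem~\ref{Theorem:Main1}}
Uniqueness is Theorem~\ref{Theorem:Hecke}(i). Let $n$ be a tail exponent of $k$, put
$l=k-n$, and let $\psi\in\Psi_{l,n}(\mm)$, with $\psi(0)=0$ if $l=n$. By
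\eqref{equation:Tail} and \eqref{equation:Law} one has
$S_{l,n}(\psi)|\gamma=S_{l,n}(\psi^\gamma)$ for all $\gamma\in\SL_2(A)$. Together with
Theorem~\ref{Theorem:Lattice}(i) this shows that $F_{l,n}(\psi)\in M_k(\mm)$.

For the converse it suffices, by Theorem~\ref{Theorem:Hecke}(ii), to treat a form
$$f=c+F_{l,n}(\psi)\in M_k(\mm)\qquad(l=k-n,\;c\in\CC).$$
If $\psi=0$, then $c=0$. Suppose that $\psi\neq 0$. Then $l\geq 0$ by
Theorem~\ref{Theorem:Lattice}(iii). Fix $z$ and take $\gamma=\mat{1}{0}{\kappa}{1}$
with $\kappa\in\mm A$. Since $(\kappa z+1)^{-1}=1+zX$, the equation $f=f|\gamma$ reads
$$f(z)=c(1+zX)^k-\per^{-n}\left(\sum_{i=0}^{\min(l,n-1)}\binom{l}{i}
S_{l-i,n-i}(\psi)(z)X^i-\epsilon\,\psi(0)X^n\right).$$
As $\kappa$ varies, $X$ takes infinitely many values, so this is an identity of
polynomials in $X$. The expression in large parentheses has degree at most $l<k$.
Hence $c=0$. It follows that $\epsilon\,\psi(0)=0$ and that
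$$\binom{l}{i}F_{l-i,n-i}(\psi)=0\qquad(0<i\leq\min(l,n-1)).$$
Every residue class modulo $\mm$ contains a monic polynomial, so $\psi$ does not vanish
on $A_+$. By uniqueness $F_{l-i,n-i}(\psi)\neq 0$. Thus \eqref{equation:Tail} holds, as
required.

\subsubsection{Deduction of Theorem~\ref{Theorem:Main2}}
Plainly (ii) implies (i). By Theorem~\ref{Theorem:Plane} it remains to prove that (b)
implies (ii) and that (i) implies (a).

Assume (b). Apply \eqref{equation:Planes} to $W=W_D$, with $\chi(a,b)=a^{q^ir}$ and
$\chi'(a,b)=a^{q^{i'}r'}$. The map $a\mapsto a^{q^i}$ is $\FF_q$-linear, so the
restriction of $\chi$ to any plane lies in $L_r$. Likewise that of $\chi'$ lies in
$L_{r'}$. The right side of \eqref{equation:Planes} is therefore zero. Letting
$D\to\infty$ and using Theorem~\ref{Theorem:Lattice}(i), we get (ii).

Assume (i). With $t,t'$ independent variables, consider
$$\Big(\sum_{a\in A_+}a(t)^lG_n(u_a)\Big)\Big(\sum_{a\in A_+}a(t')^{l'}G_{n'}(u_a)\Big)
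-\sum_{a\in A_+}a(t)^la(t')^{l'}G_{n+n'}(u_a).$$
The coefficient of each power of $u$ is a polynomial in $t,t'$. It vanishes at all the
points $(\theta^{q^i},\theta^{q^{i'}})$ by \eqref{equation:Product}, and so it is zero.
Put $t=0$, and put $t'=0$ or $1$. The functions $\psi(a)=a(0)^r$ and
$\psi'(a)=a(t')^{r'}$ are periodic modulo $\theta^2-\theta$ and vanish at $0$. By
Theorem~\ref{Theorem:Lattice}(i) we obtain
$$S_{0,n}(\psi)\,S_{0,n'}(\psi')=-S_{0,n+n'}(\psi\psi')$$
on all of $\Omega$. By \eqref{equation:Law} the same relation holds for $\psi^\gamma$
and $\psi'^\gamma$, for every $\gamma\in\SL_2(A)$. We choose
$\gamma^{-1}=\mat{1-\theta}{-1}{\theta}{1}$. Then
$$\psi^\gamma(a,b)=a(0)^r,\qquad
\psi'^\gamma(a,b)=\begin{cases}a(0)^{r'}&\text{if $t'=0$,}\\
b(1)^{r'}&\text{if $t'=1$.}\end{cases}$$
Now evaluate at $z\in\overline{\FF}_q\setminus\FF_q$. There $|v_z|=q^{\deg v}$. In each
of the three sums, the terms with $v\in\FF_q^2$ lie in $\overline{\FF}_q$ and all other
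terms have absolute value at most $1/q$. Reducing modulo the maximal ideal of the
valuation ring of $\CC$, and using \eqref{equation:Planes} for $W=\FF_q^2$, we find that
$B(\alpha^r,\alpha^{r'})$ and $B(\alpha^r,\beta^{r'})$ vanish at $(z,1)$. These rational
functions are homogeneous and there are infinitely many such $z$. Hence (a) holds.
\qed

\section{Proof of Theorem~\ref{Theorem:Hecke}}\label{section:Hecke}

\subsection{Hecke apparatus}
The letter $\pp$ denotes a monic irreducible element of $A$. Put
$$(V_\pp f)(z)=f(\pp z),\qquad
(U_\pp f)(z)=\sum_{b\bmod\pp}f\left(\frac{z+b}{\pp}\right).$$
Both operators act on $u$-expansions through $u$-adically continuous linear
endomorphisms of $\CC[[u]]$; see \cite[(3.9), (7.3)]{Gekeler}. The operator $V_\pp$ is
the substitution $u\mapsto u_\pp$, and it is injective. Since $|\pp|=0$ in $\CC$, one has
$U_\pp V_\pp=0$. As computed in \cite[\S2]{Petrov},
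\begin{equation}\label{equation:U}
U_\pp G_n(u_a)=\begin{cases}\pp^nG_n(u_a)&\text{if $\pp\nmid a$,}\\
0&\text{if $\pp\mid a$.}\end{cases}
\end{equation}
Indeed, in the first case $ab+\pp b'$ runs once through $A$ as $b$ runs modulo $\pp$ and
$b'$ runs through $A$. The second case follows from $U_\pp V_\pp=0$.

For $d$ prime to $\mm$, let $\sigma_d\in\SL_2(A)$ be congruent to $\mat{*}{*}{0}{d}$
modulo $\mm$. The maps $f\mapsto f|\sigma_d$ give an action of $(A/\mm)^\times$ on
$M_k(\mm)$. By the usual coset decompositions, $M_k(\mm)$ is preserved by $U_\pp$ if
$\pp\mid\mm$, and by the Hecke operator
$$T_\pp f=U_\pp f+\pp^kV_\pp(f|\sigma_\pp)$$
if $\pp\nmid\mm$.

\begin{Lemma}\label{Lemma:Unique}
If $f=0$ in \eqref{equation:Mixed}, then $c$ and all the $c(a,n)$ are zero.
\end{Lemma}
\begin{Lemma}\label{Lemma:Level}
Suppose that $f=V_\pp g$ with $f\in M_k(\mm)$ and $g\in\CC[[u]]$. If $\pp\mid\mm$, then
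$g\in M_k(\mm/\pp)$. If $\pp\nmid\mm$, then $f=0$.
\end{Lemma}
\noindent The second lemma is the analogue of a lemma of Atkin and Lehner
\cite{AtkinLehner}.

\subsection{The theorem follows from the lemmas}
Part (i) is Lemma~\ref{Lemma:Unique}. We prove part (ii) in two steps.

\subsubsection{Separating the exponents}
By Dirichlet's theorem for $A$, choose $\pp\nmid\mm$ with $\pp\equiv 1\bmod\mm$. The
operator $T=U_\pp+\pp^kV_\pp$ on $\CC[[u]]$ preserves $M_k(\mm)$. It also preserves the
image of $V_\pp$, which contains the constants. By \eqref{equation:U}, $T-\pp^n$ maps
every $A$-expansion of exponent $n$ into that image. Hence Lemma~\ref{Lemma:Level} gives
$$\prod_{n=1}^N(T-\pp^n)f=0.$$
So $f=f_1+\dots+f_N$ with $Tf_n=\pp^nf_n$, where each $f_n$ is a polynomial in $T$
applied to $f$. In particular $f_n$ lies in $M_k(\mm)$ and has a mixed $A$-expansion.
Let $d(a)$ be its coefficients for some exponent $m\neq n$. Comparing coefficients in
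$Tf_n=\pp^nf_n$, as Lemma~\ref{Lemma:Unique} permits, we get
$$\pp^md(a)=\pp^nd(a)\quad(\pp\nmid a),\qquad
\pp^kd(a)=\pp^nd(\pp a)\quad(a\in A_+).$$
Hence $d=0$, and $f_n$ has an $A$-expansion of exponent $n$.

\subsubsection{Periodicity of the coefficients}
We may now suppose that $f=c+\sum_ac(a)G_n(u_a)$. Put $l=k-n$ and $\psi(a)=a^{-l}c(a)$
for $a\in A_+$. The function $\psi$ extends to an element of $\Psi_{l,n}(\mm)$ provided
that
\begin{equation}\label{equation:Periodic}
a'\equiv\zeta a\bmod\mm\;\Longrightarrow\;\psi(a')=\zeta^{n-l}\psi(a)
\qquad(a,a'\in A_+,\;\zeta\in\FF_q^\times).
\end{equation}
We prove this by induction on $\deg\mm$. For $d\in A_+$ put
$f^{[d]}=c+\sum_ac(da)G_n(u_a)$. By \eqref{equation:U},
\begin{equation}\label{equation:Split}
f=\pp^{-n}U_\pp f+V_\pp f^{[\pp]}
\end{equation}
for every $\pp$.

Suppose first that some $\pp$ divides both $a$ and $\mm$. Then it divides $a'$, and
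$a'/\pp\equiv\zeta a/\pp\bmod{\mm/\pp}$. By \eqref{equation:Split} and
Lemma~\ref{Lemma:Level} one has $f^{[\pp]}\in M_k(\mm/\pp)$. The inductive hypothesis,
applied to $f^{[\pp]}$, gives \eqref{equation:Periodic}.

Suppose next that $a$ is prime to $\mm$, as is always the case when $\mm=1$. For
$\pp\nmid\mm$, formula \eqref{equation:Split} gives
$$T_\pp f-\pp^nf=V_\pp\big(\pp^kf|\sigma_\pp-\pp^nf^{[\pp]}\big).$$
By Lemma~\ref{Lemma:Level} this is zero, so $f^{[\pp]}=\pp^lf|\sigma_\pp$. The form
$f^{[\pp]}$ is again in $M_k(\mm)$ and has exponent $n$. We may therefore iterate, and we
get $f|\sigma_a=a^{-l}f^{[a]}$. Thus $\psi(a)$ is the coefficient of $G_n(u)$ in the
$A$-expansion of $f|\sigma_a$, and similarly for $a'$. Finally, the matrix
$\sigma_\zeta=\mat{\zeta^{-1}}{0}{0}{\zeta}$ multiplies each $G_n(u_d)$ by
$\zeta^{2n-k}=\zeta^{n-l}$. Since $f|\sigma_{a'}=f|\sigma_a|\sigma_\zeta$, we obtain
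\eqref{equation:Periodic}.
\qed

\subsection{Proof of Lemma~\ref{Lemma:Unique}}
Setting $u=0$ gives $c=0$. Suppose that nontrivial relations exist. Among all of them,
choose one with a coefficient $c(a_0,n_0)\neq 0$ for which $\deg a_0$ is least.

By \eqref{equation:U}, each term of the relation is an eigenvector of $U_\pp$, with one
of the distinct eigenvalues $0,\pp,\dots,\pp^N$. Applying suitable polynomials in
$U_\pp$, we see that the terms with $\pp\mid a$ sum to zero, and that so do the terms
with $\pp\nmid a$ and $n=n_0$.

If some $\pp$ divided $a_0$, we could remove $V_\pp$ from the first of these two
relations, contradicting the choice of $a_0$. So $a_0=1$. Now pass to the second
relation, successively for all $\pp$ of degree at most $N$. Every remaining $a\neq 1$ has
$|a|>N$. Hence $c(1,n_0)G_{n_0}(u)$ is divisible by $u^{N+1}$. This is impossible, since
$G_{n_0}$ is a nonzero polynomial of degree at most $N$.
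\qed

\subsection{Proof of Lemma~\ref{Lemma:Level}}
For $b\in A$, the translation $z\mapsto z+b/\pp$ acts on $u$ by a substitution
$u\mapsto u/(1+\lambda u)$ which fixes $u_\pp$. It therefore fixes the power series $f$,
and hence the function $f$ on $\Omega$. So $h(z)=f(z/\pp)$ is $A$-periodic. Its
$u$-expansion is $g$, because $V_\pp$ is injective. Moreover $h|\gamma$ is bounded as
$|z|_i\to\infty$ for every $\gamma\in\SL_2(A)$, because $\mat{1}{0}{0}{\pp}\gamma$ is the
product of an element of $\SL_2(A)$ and an upper triangular matrix.

Put $\mm'=\mm/\pp$ if $\pp\mid\mm$, and $\mm'=\mm$ otherwise. The function $h$ is fixed,
in weight $k$, by the matrices
$$\mat{1}{x}{0}{1}\;\;(x\in A),\qquad\mat{1}{0}{y}{1}\;\;(y\in\mm'A),$$
and by all elements of $\SL_2(A)$ congruent to $1$ modulo $\pp\mm$. These generate
$\Gamma_1(\mm')$. To see this, let $(x_1,x_2)$ be the first column of an element of
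$\Gamma_1(\mm')$, and multiply on the left by the displayed matrices, working modulo
$\pp\mm$. We can arrange successively that $x_1$ is a unit, that $x_2=1-x_1$, that
$x_1=1$, and that $x_2=0$. The matrix is then upper unipotent modulo $\pp\mm$. We
conclude that $h\in M_k(\mm')$, which proves the first assertion.

Now let $\pp\nmid\mm$, and put $E=M_k(\mm)\cap V_\pp\CC[[u]]$. Choose
$\sigma_\pp=\mat{x}{y}{\kappa}{\delta}$ with $\pp\mm\mid\kappa$, and put
$\sigma'=\mat{x}{\pp y}{\kappa/\pp}{\delta}$. If $f=V_\pp h\in E$, then
$f|\sigma_\pp=V_\pp(h|\sigma')$, and $h|\sigma'\in M_k(\mm)$ by what we have just shown.
So $\sigma_\pp$ permutes $E$. For $f\in E$ one has $U_\pp f=0$, and hence
$$\pp^kV_\pp(f|\sigma_\pp)=T_\pp f\in E.$$
It follows that $V_\pp E\subset E$. If $f\in E$ were not constant, the series
$V_\pp^if$ would be linearly independent, since their nonconstant parts have distinct
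orders. As $E$ has finite dimension, it consists of constants, and so $E=0$.
\qed

\section{Proof of Theorem~\ref{Theorem:Lattice}}\label{section:Lattice}

\subsection{Blocks}
We use the following familiar fact: a polynomial of degree less than $d$ in $d$ variables
has sum zero over $\FF_q^d$. Indeed, each of its monomials omits some variable.

We partition $A^2\setminus\{0\}$ into finite {\em blocks}. A vector of degree at most
$2\deg\mm$ forms a block by itself. The block of a vector $v=(a,b)$ of degree
$h>2\deg\mm$ is
$$\{(a,b+\mm w)\mid \deg w<\lfloor h/2\rfloor\}.$$
All its elements have degree $h$, so this does define a partition. The function
$\varphi$ is constant on each block.

\begin{Lemma}\label{Lemma:Blocks}
The sum of $\varphi(v)a^lv_z^{-n}$ over a block of degree $h$ tends to zero as
$h\to\infty$, uniformly on each of the sets
$\Omega_R=\{z\mid |z|\leq R,\;|z|_i\geq R^{-1}\}$ with $R\geq 1$.
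\end{Lemma}

\subsection{The theorem follows from the lemma}
\subsubsection{Proof of (i)}
By the lemma, the series of block sums converges unconditionally and uniformly on each
$\Omega_R$. Its sum is therefore holomorphic on $\Omega$. Given $\gamma\in\SL_2(A)$,
there is a constant $e$ such that $W_{D-e}\subset W_D\gamma\subset W_{D+e}$ for all $D$.
For large $D$ the nonzero vectors of the subspace $W_D\gamma$ thus form a union of
blocks. So the limit defining $S_{l,n}(\varphi)$ exists, and it is unchanged when $W_D$
is replaced by $W_D\gamma$.

Each block has a fixed first coordinate $a$, so we may also sum over $b$ first. The
contribution of $a=0$ is a constant, which is zero if $l>0$. The contribution of
$a\neq 0$ is
$$a^l\left(\frac{\per}{\mm}\right)^n\sum_{b\bmod\mm}\varphi(a,b)\,
G_n\left(u\left(\frac{az+b}{\mm}\right)\right)
=O\left(|a|^lq^{-|a||z|_i/|\mm|}\right)$$
for $|z|_i>|\mm|$. This proves boundedness.

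If $\varphi=\psi\in\Psi_{l,n}(\mm)$ and $a\in A_+$, then each of the $q-1$ multiples
$\zeta a$ contributes $\per^n\psi(a)a^lG_n(u_a)$. If $l=0$, then $a=0$ contributes
$-\psi(0)\sum_{b\in A_+}b^{-n}$; here we use that $\psi(0)\neq 0$ forces $(q-1)\mid n$.
By \S\ref{subsubsection:Standard} the resulting series converges uniformly on a disc
about $u=0$. Its $u$-expansion is therefore $-\per^nF_{l,n}(\psi)$.

\subsubsection{Proof of (ii)}
Put $J=\kappa z+\delta$ and $v'=(a',b')=v\gamma$. Then $v_{\gamma z}=v'_z/J$ and
$$a=a'\delta-b'\kappa=J(a'+Xv'_z).$$
Consequently
$$(S_{l,n}(\varphi)|\gamma)(z)=\lim_{D\to\infty}\;\sum_{i=0}^l\binom{l}{i}X^i
\sum_{0\neq v'\in W_D\gamma}\varphi^\gamma(v')\,a'^{\,l-i}(v'_z)^{i-n}.$$
For $i<n$ the inner sum tends to $S_{l-i,n-i}(\varphi^\gamma)(z)$. For $i\geq n$ the
summand is a periodic function times a polynomial of degree at most $l$. If $D$ is large,
then $W_D\gamma$ is a union of cosets of $\{(0,\mm w)\mid\deg w\leq l\}$, and the sum
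over each coset is zero. So the inner sum is the negative of the omitted term at $v'=0$.
That term equals $\varphi(0)$ if $l=i=n$, and it is zero otherwise. This proves
\eqref{equation:Law}.

\subsubsection{Proof of (iii)}
Put $l=k-n<0$, and suppose that $f=c+F_{l,n}(\psi)\in M_k(\mm)$. The terms of the series
$$H(z)=\sum_{a\neq 0}\sum_{b\in A}\frac{\psi(a)\,a^l}{(az+b)^n}$$
tend to zero uniformly on each $\Omega_R$, by \eqref{equation:Norm} below. Summing over
$b$ first, as in (i), we find that $f=c-\per^{-n}H$ for large $|z|_i$, and hence on
$\Omega$.

Choose $\kappa\neq 0$ in $A$ with $|\psi(\kappa)|$ maximal, and put
$\gamma=\mat{1}{0}{\kappa}{1}$. Then
$$(H|\gamma)(z)=(\kappa z+1)^{-l}\sum_{a\neq 0}\sum_{b\in A}
\frac{\psi(a)\,a^l}{((a+b\kappa)z+b)^n}.$$
The terms with $a+b\kappa\neq 0$ are uniformly $O(|z|_i^{-n})$. The others have sum
$$\pm\,\kappa^l\sum_{b\in A_+}\psi(b\kappa)\,b^{l-n},$$
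which is nonzero because the term $b=1$ is strictly the largest. Since $-l>0$, the
function $H|\gamma$ is unbounded as $|z|_i\to\infty$. On the other hand $c|\gamma$ tends
to zero. So $f|\gamma$ is unbounded, which is a contradiction.
\qed

\subsection{Proof of Lemma~\ref{Lemma:Blocks}}
Let $z\in\Omega_R$ and $v=(a,b)\neq 0$. Then $|v_z|\geq|a|/R$, and $|v_z|=|b|$ if
$|b|>R|a|$. In all cases
\begin{equation}\label{equation:Norm}
|v_z|\geq R^{-2}q^{\deg v}.
\end{equation}
Let $h=\deg v$ be large, and put $d=\lfloor h/2\rfloor$ and $\rho=R^2|\mm|q^{-h/2}<1$.
For $\deg w<d$ one has $|\mm w/v_z|\leq\rho$. The sum over the block of $v$ equals
$$\frac{\varphi(v)\,a^l}{v_z^n}\sum_{j\geq 0}\binom{-n}{j}
\sum_{\deg w<d}\left(\frac{\mm w}{v_z}\right)^j.$$
The inner sum vanishes for $j<d$. Hence the block sum is $O(q^{lh}\rho^d)$, which tends
to zero.
\qed

\section{Proof of Theorem~\ref{Theorem:Plane}}\label{section:Plane}

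\subsection{Polar parts}
The function $B(\chi,\chi')$ is homogeneous of negative degree, so it is zero if it has
no poles. Its poles lie on the lines $\alpha x+\beta y=0$ with $(\alpha:\beta)$ in
$\mathbb{P}^1(\FF_q)$. Along $x=0$ it has the same polar part as
\begin{equation}\label{equation:Polar}
\frac{\chi'(1,0)}{x^{n'}}\sum_{\alpha\in\FF_q}\frac{\chi(\alpha,1)}{(\alpha x+y)^n}
+\frac{\chi(1,0)}{x^{n}}\sum_{\alpha\in\FF_q}\frac{\chi'(\alpha,1)}{(\alpha x+y)^{n'}}.
\end{equation}
For $i\geq 0$ one has
\begin{equation}\label{equation:PowerSum}
\sum_{\alpha\in\FF_q}\frac{\alpha^i}{(\alpha x+1)^n}
=-\sum_{\substack{m\geq 0,\;i+m>0\\(q-1)\mid i+m}}\binom{-n}{m}x^m.
\end{equation}
Here $\binom{-n}{m}=\pm\binom{n-1+m}{m}$. By the theorem of Lucas this is nonzero exactly
when no digit of $m$ exceeds the corresponding digit of the $p$-adic integer $-n$. We
then write $m\preceq -n$.

\begin{Lemma}\label{Lemma:Goss}
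One has $G_nG_{n'}=G_{n+n'}$ if and only if $B(\alpha^r,\alpha^{r'})=0$.
\end{Lemma}
\begin{Lemma}\label{Lemma:Prime1}
Let $q=p$. Then condition (iv) of Theorem~\ref{Theorem:Main2} holds if and only if
$n'\leq\omega(n)$ and $n\leq\omega(n')$.
\end{Lemma}
\begin{Lemma}\label{Lemma:Prime2}
Let $q=p$. Then condition (iv) implies $B(\alpha^r,\alpha^{r'})=0$.
\end{Lemma}

\subsection{The theorem follows from the lemmas}
The spaces $L_r$ and $L_{r'}$ are spanned by powers of nonzero $\FF_q$-linear forms. Up
to scalars and the action of $\GL_2(\FF_q)$, a pair of such forms is $(\alpha,\alpha)$
or $(\alpha,\beta)$. So (a) and (b) are equivalent.

To compare (b) and (c), we may assume by Lemma~\ref{Lemma:Goss} that
$B(\alpha^r,\alpha^{r'})=0$. The group $\GL_2(\FF_q)$ preserves $L_r$ and $L_{r'}$ and is
transitive on lines. Hence (b) holds if and only if $B(\chi,\chi')$ has no pole along
$x=0$ for all monomials $\chi=\alpha^i\beta^{r-i}\in L_r$ and
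$\chi'=\alpha^{i'}\beta^{r'-i'}\in L_{r'}$.

If $i=r$ and $i'=r'$, there is no pole by assumption. If $i<r$ and $i'<r'$, then
\eqref{equation:Polar} is zero. Suppose that $i<r$ and $i'=r'$. Only the first term of
\eqref{equation:Polar} is present. In \eqref{equation:PowerSum} the index $m=0$ does not
occur, since $i<q-1$. The condition $(q-1)\mid i+m$ says that $\res{n+m}=r-i$. Since
$\binom{r}{i}=\binom{r}{r-i}$, a pole occurs for some admissible $i<r$ exactly when there
is an $m$ such that
$$0<m<n',\qquad\binom{-n}{m}\neq 0,\qquad\binom{r}{\res{n+m}}\neq 0.$$
This means that $\omega(n)<n'$. In the same way, the case $i=r$, $i'<r'$ produces a pole
exactly when $\omega(n')<n$. So (b) and (c) are equivalent.

For $q=p$, the three lemmas show at once that (c) is equivalent to (iv).
\qed

\subsection{Proof of Lemma~\ref{Lemma:Goss}}
The identity $G_nG_{n'}=G_{n+n'}$ says that
\begin{equation}\label{equation:Rows}
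\sum_{b\in A}(z+b)^{-n}\cdot\sum_{b\in A}(z+b)^{-n'}=\sum_{b\in A}(z+b)^{-n-n'}
\qquad(z\in\Omega).
\end{equation}
Suppose this holds. Take $z\in\overline{\FF}_q\setminus\FF_q$ and reduce modulo the
maximal ideal. Only the terms with $b\in\FF_q$ remain, and we get
$B(\alpha^r,\alpha^{r'})(z,1)=0$. Hence $B(\alpha^r,\alpha^{r'})=0$.

Conversely, suppose that $B(\alpha^r,\alpha^{r'})=0$. Apply \eqref{equation:Planes} to
$W=\FF_q\times\{b\mid\deg b<D\}$, with $\chi(a,b)=a^r$ and $\chi'(a,b)=a^{r'}$. On each
plane the linear form $a$ is either zero or the first coordinate for a suitable basis. So
the right side of \eqref{equation:Planes} vanishes. Letting $D\to\infty$ gives
\eqref{equation:Rows}.
\qed

\subsection{Proof of Lemma~\ref{Lemma:Prime1}}
Since $q=p$, the condition $\binom{r}{\res{n+m}}\neq 0$ means $\res{n+m}\leq r$. Also
$n+m\equiv r+s(m)\bmod{p-1}$. So the condition fails when $0<s(m)<p-r$, and it holds when
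$s(m)=p-r$. Lowering a digit of $m$ preserves the relation $m\preceq -n$. Therefore
$$\omega(n)=\min\{m\preceq -n\mid s(m)=p-r\}.$$
The lowest $e+1$ digits of $-n$ are those of the positive integer
$$m_0=p^{e+1}-n=(p-c)p^e+j.$$
Its digit sum $s(m_0)=p-c+s(j)$ is congruent to $p-r$ modulo $p-1$.

If $s(j)<c$, then $1\leq s(m_0)\leq p-1$, and so $s(m_0)=p-r$. In this case
\begin{equation}\label{equation:Good}
r=c-s(j),\qquad\omega(n)=m_0\geq n'.
\end{equation}
Together with the same statement for $n'$, this shows that (iv) implies the two
inequalities.

If $s(j)\geq c$, then $s(m_0)\geq p$, and so $s(m_0)\geq(p-r)+(p-1)$. Hence
$s(j)\geq p-r$ and $\omega(n)\leq j$. Suppose that the two inequalities hold all the
same. Then $n'\leq j<p^e$, so $c'=1$ and $j'=p^e-n'>0$. Thus $s(j')\geq c'$, and the same
reasoning gives $n\leq\omega(n')\leq j'=p^e-n'$. This contradicts $n+n'>p^e$. So the
inequalities imply $s(j)<c$, and by symmetry $s(j')<c'$.
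\qed

\subsection{Proof of Lemma~\ref{Lemma:Prime2}}
From $n+n'\leq p^{e+1}$ we get $c+c'\leq p+1$. Hence $s(j)+s(j')\leq p-1$, so that $j$
and $j'$ add without carrying. It follows that $j+j'<p^e$, and then that $c+c'\leq p$.

The function $B(\alpha^r,\alpha^{r'})$ is invariant under $x\mapsto x+\beta y$ for
$\beta\in\FF_p$, and it has no pole along $y=0$. So it is enough to show that
\eqref{equation:Polar}, with $y=1$, has no pole at $x=0$. By \eqref{equation:PowerSum}
the polar part of its first term is
$$-\sum\binom{-n}{m}x^{m-n'},$$
summed over those $m\preceq -n$ with $m<n'$ and $s(m)\equiv p-1-r\bmod{p-1}$. For such
$m$, the digit in position $e$ is at most $c'-1$, the higher digits vanish, and the lower
digits are bounded by those of $j$. By \eqref{equation:Good},
$$s(m)\leq c'-1+s(j)\leq p-1-c+s(j)=p-1-r.$$
Since $p-1-r<p-1$, the congruence forces equality throughout.

So there is no pole if $c+c'<p$. If $c+c'=p$, the only index is $m=(c'-1)p^e+j$. For this
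index the theorem of Lucas gives $\binom{-n}{m}=\binom{p-c}{c'-1}=c'$, and the polar part
is $-c'x^{j+j'-p^e}$. By symmetry the second term of \eqref{equation:Polar} has no pole
if $c+c'<p$, and has polar part $-cx^{j+j'-p^e}$ if $c+c'=p$. In the latter case the two
polar parts cancel.
\qed

\end{document}
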